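\documentclass{amsart}
\usepackage{amsfonts, amssymb, amsmath, amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{remark}{Remark}

\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\lessapprox}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ric}{Ric}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\allowdisplaybreaks

\begin{document}

\title[Breakdown Criteria with Continuous Lapse]{A Breakdown Criterion for Nonvacuum Einstein Equations with Merely Continuous Lapse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A. Shao proved that an Einstein-scalar or Einstein-Maxwell spacetime in the CMC gauge can be continued while the second fundamental form $k$, the gradient of the logarithm of the lapse $n$, and the matter field are all uniformly bounded.
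We show that an Einstein-Maxwell spacetime can be continued if $k \in L^1_t L^\infty_x$ and $\log n$ is bounded and equicontinuous.
No derivative of the lapse and no norm of the Maxwell field enters the criterion.
The same holds for a scalar field $\phi$, given a time-integrated Morrey bound on its normal derivative alone.
The main new idea is to exchange the gradient of the lapse for a time derivative, which the momentum constraint ties to $k$.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the following question for the Einstein-scalar (E-S) and Einstein-Maxwell (E-M) equations:
\begin{itemize}
\item[] {\it Which quantities must degenerate when a foliation by compact hypersurfaces of constant mean curvature (CMC) ends at a finite, nonzero mean curvature?}
\end{itemize}
The known answer involves the second fundamental form, the gradient of the lapse, and the matter field.
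Our aim is to shorten this list.

\subsection{Classical Results}

The model for such statements is the theorem of Beale, Kato, and Majda \cite{BKM}: an incompressible Euler flow stays smooth while its vorticity lies in $L^1_t L^\infty_x$.
The vorticity bounds the full velocity gradient only up to the logarithm of a higher norm, but Gr\"onwall's inequality tolerates one logarithm.
We will use the same margin.

\subsection{Results in General Relativity}

Let $k$ and $n$ be the second fundamental form and the lapse of the foliation.
In vacuum, Klainerman and Rodnianski \cite{KR} obtained continuation when $k$ and $\nabla \log n$ are bounded.
Parlongue \cite{Pa} reached $L^2_t L^\infty_x$ for maximal foliations, and Wang \cite{Wa} reached the scale-invariant norm $L^1_t L^\infty_x$ for CMC foliations.
She also noted that her method extends to spacetimes with matter.
The bounded $L^2$ curvature theorem \cite{KRS}, a related continuation result, concerns the vacuum.
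For matter we have the following theorem.

\begin{theorem}[Shao \cite{Sh}]\label{thm.shao}
Let an E-S or E-M spacetime be foliated by compact Cauchy hypersurfaces with $\tr k = t \in (t_0, t_1)$, where $t_1 < 0$.
Let $\mf{F}$ be the spacetime differential $D\phi$ of the scalar field, or the Maxwell field $F$.
If
\begin{equation}\label{eq.shao} \|k\|_{L^\infty} + \|\nabla \log n\|_{L^\infty} + \|\mf{F}\|_{L^\infty} < \infty \text{,} \end{equation}
then the solution and its CMC foliation extend smoothly beyond $t_1$.
\end{theorem}

\subsection{Nonvacuum Spacetimes}

Our result may be summarized as follows; the precise statement is Theorem \ref{thm.main}.

\begin{theorem}\label{thm.pre}
In the E-M case, \eqref{eq.shao} can be replaced by the conditions
\[ k \in L^1_t L^\infty_x \text{,} \qquad \log n \text{ is bounded and equicontinuous on the timeslices.} \]
In the E-S case it suffices to add a Morrey bound on the normal derivative $T\phi$, which holds for instance if $T\phi \in L^2_t L^6_x$.
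\end{theorem}

We point out the following features:
\begin{itemize}
\item The Lipschitz condition on $\log n$ in \cite{KR, Pa, Sh, Wa} is replaced by an arbitrary modulus of continuity.
In particular, we do not assume control of the deformation tensor of the unit normal $T$.

\item Nothing is assumed about the Maxwell field, or about the spatial gradient of the scalar field.

\item For both matter models, either one of the last two terms of \eqref{eq.shao} can simply be deleted; see Corollary \ref{thm.cor1}.

\item An E-M spacetime can be continued if the time derivative of the spatial metric lies in $L^1_t C^\alpha_x$ for some $\alpha > 0$, with no other hypothesis; see Corollary \ref{thm.cor2}.
\end{itemize}

\subsection{Extensions and Open Problems}

One would like to know whether the condition $k \in L^1_t L^\infty_x$ suffices by itself in these models.
We do not prove this.
Our hypothesis on the lapse keeps $n$ away from zero and makes the Newtonian potential of its source small at small scales, and the proof uses both facts.
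For the scalar field there is a second obstacle.
Its energy-momentum tensor has nonzero trace, so the source of the lapse equation is not the energy density.
This is the reason for the extra condition on $T\phi$.

\section{Tensorial Notations}

\subsection{Tensor Fields}

All objects are smooth.
Transport along the normals identifies the spacetime with $(t_0, t_1) \times \Sigma$, where $\Sigma$ is a closed, connected, oriented $3$-manifold, and
\[ g = -n^2 dt^2 + \gamma \text{,} \qquad T = n^{-1} \partial_t \text{,} \qquad \tr k = t \text{.} \]
The symbols $\nabla$, $\Delta$, $\ric$, $R$ denote the connection, Laplacian, Ricci tensor, and scalar curvature of $\gamma = \gamma(t)$.
Unless otherwise indicated, $\int$ and $\|\cdot\|_q$ refer to $(\Sigma, \gamma)$.
We write $A * B$ for a combination of contractions of $A \otimes B$, and we set
\begin{gather*}
(a \odot b)_{ij} = \tfrac12 (a_i b_j + a_j b_i) \text{,} \qquad (\nabla \odot a)_{ij} = \tfrac12 (\nabla_i a_j + \nabla_j a_i) \text{,} \\
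(h a)_i = h_{ij} a^j \text{,} \qquad (\mc{C} h)_{lij} = \nabla_l h_{ij} - \nabla_i h_{lj} \text{.}
\end{gather*}
Contractions of complex tensors are bilinear.
In dimension three, commutators of covariant derivatives have the form $\ric * \,\cdot$\,.

\subsection{The Einstein Equations}

We normalize the Einstein equations as in \cite{Sh}.
Let $\rho$ and $j$ be the energy and momentum densities.
Let $S$ be the restriction to $\Sigma$ of the spacetime Ricci tensor $\mathbf{Ric}$, and put $V = |k|^2 + \mathbf{Ric}(T, T)$.
Then
\begin{gather}
\label{eq.evol} \partial_t \gamma = -2nk \text{,} \qquad \partial_t k = -\nabla^2 n + n (\ric - S + k * k) \text{,} \\
\label{eq.constr} R + t^2 = |k|^2 + 2\rho \text{,} \qquad \dv k = j \text{,} \qquad \Delta n = nV - 1 \text{.}
\end{gather}
In schematic expressions, a factor $t = \tr k$ counts as a factor $k$.
\begin{itemize}
\item {\it Maxwell field:} Let $Z = E + iH$ be the complex $1$-form made of the electric and magnetic fields. Then $\dv Z = 0$, $V = |k|^2 + \rho$, and
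\begin{gather}
\label{eq.em} \partial_t Z = -i \curl (nZ) + n (tZ - 2kZ) \text{,} \\
\notag \rho = \tfrac12 |Z|^2 \text{,} \qquad j = \tfrac12 \im (\bar{Z} \times Z) \text{,} \qquad S = \rho \gamma - \re (\bar{Z} \otimes Z) \text{,} \\
\label{eq.rho} \partial_t \rho = -n^{-1} \dv (n^2 j) + n (t \rho + k \cdot S) \text{.}
\end{gather}

\item {\it Scalar field:} Let $p = T\phi$ and $Z = (p, \nabla \phi)$. Then $V = |k|^2 + p^2$, and
\begin{gather}
\label{eq.es} \partial_t p = \dv (n \nabla \phi) + ntp \text{,} \qquad \partial_t \nabla \phi = \nabla (np) \text{,} \\
\notag \rho = \tfrac12 |Z|^2 \text{,} \qquad j = -p \nabla \phi \text{,} \qquad S = \nabla \phi \otimes \nabla \phi \text{.}
\end{gather}
\end{itemize}
We will also use the variation formulas
\begin{align}
\notag \partial_t \Gamma^l_{ij} &= -\nabla_i (n k_j^l) - \nabla_j (n k_i^l) + \nabla^l (n k_{ij}) \text{,} \\
\label{eq.var} \partial_t \ric &= \Delta (nk) - 2 \nabla \odot \dv (nk) + t \nabla^2 n + n \ric * k \text{,} \\
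\notag [\partial_t, \Delta] f &= 2 \dv (nk \nabla f) - t \nabla n \cdot \nabla f \text{.}
\end{align}

\section{The CMC Breakdown Problem}

\subsection{The Main Theorem}

Fix $\tau_0 \in (t_0, t_1)$.
From now on $t$ ranges over $[\tau_0, t_1)$.
The distance $d$, the balls $B(x, r)$, and H\"older norms refer to $\gamma(\tau_0)$.
Put $K(t) = \|k\|_\infty$.
In the E-S case put
\[ \mc{M}(t) = \sup_{x \in \Sigma, \ 0 < r \leq 1} r^{-2} \int_{B(x, r)} p^2 \text{,} \]
and in the E-M case put $\mc{M} = 0$.

\begin{theorem}\label{thm.main}
Let an E-S or E-M spacetime be foliated by compact Cauchy hypersurfaces with $\tr k = t \in (t_0, t_1)$, where $t_1 < 0$.
Assume:
\begin{itemize}
\item[(H1)] $\int_{\tau_0}^{t_1} K \, dt < \infty$.
\item[(H2)] The functions $\log n(t, \cdot)$ are uniformly bounded and equicontinuous on $\Sigma$.
\item[(H3)] In the E-S case only, $\int_{\tau_0}^{t_1} \mc{M} \, dt < \infty$.
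\end{itemize}
Then the solution and its CMC foliation extend smoothly beyond $t_1$.
\end{theorem}

\begin{corollary}\label{thm.cor1}
In both models, the extension exists if $k$ is bounded and at least one of $\nabla \log n$, $\mf{F}$ is bounded.
In the E-S case it is enough that $\|k\|_\infty + \|T\phi\|_6$ be bounded.
\end{corollary}

\begin{corollary}\label{thm.cor2}
In the E-M case, the extension exists under any one of the following assumptions:
\begin{itemize}
\item[(a)] {\rm (H1)} holds, and $\|k\|_q + \|F\|_q$ is bounded for some $q > 3$.
\item[(b)] {\rm (H1)} holds, and $\gamma(t)$ is bounded in $C^\alpha(\Sigma)$ for some $\alpha \in (0, 1)$.
\item[(c)] $\int_{\tau_0}^{t_1} \|\partial_t \gamma\|_{C^\alpha(\Sigma)} \, dt < \infty$ for some $\alpha \in (0, 1)$.
\end{itemize}
\end{corollary}

\begin{remark}
Under the hypotheses of Wang's vacuum theorem, the Bel-Robinson energy bounds $\|k\|_4$; see \cite[Sec. 2]{Wa}.
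That theorem is therefore contained in {\rm (a)}.
\end{remark}

\subsection{Outline of the Proof of Theorem \ref{thm.main}}

We will bound the quantities
\begin{align*}
\mc{E}_2 &= 1 + \|\ric\|_2^2 + \|\nabla k\|_2^2 + \|\nabla Z\|_2^2 \text{,} \\
\mc{E}_3 &= 1 + \|\nabla \ric\|_2^2 + \|\nabla^2 k\|_2^2 + \|\nabla^2 Z\|_2^2 \text{,}
\end{align*}
after which Theorem \ref{thm.shao} applies.

We factor the lapse as $n = Nv$, where $N$ is the part generated by the Maxwell field.
The deformation tensor of the vector field $NT$ involves $k$, $\nabla v$, and $\partial_t N$, but not $\nabla N$.
In Section \ref{sec.apriori} we show that these three fields govern the growth of $\mc{E}_2$.
The energy used there is modeled on the canonical energy, in the sense of \cite{HW}, of the derivative of the solution along $NT$.

In Section \ref{sec.lapse} we bound $\nabla v$ and $\partial_t N$ with the loss of one logarithm.
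The point is that $\partial_t \rho$ is essentially $-\dv \dv k$, so $\partial_t N$ is an operator of order zero applied to $k$.
To use this on a rough metric we need two derivatives of the Green function.
The first comes from averaging Bochner's formula in time.
The second comes from Stern's level set inequality \cite{St}, applied to the Green function as in \cite{AMO, MW}.

Section \ref{sec.higher} treats $\mc{E}_3$.
Following the strategy of Ai, Ifrim, and Tataru \cite{AIT}, we combine a modified energy with the Strichartz estimates of Smith and Tataru \cite{ST} on short intervals.
This loses an arbitrarily small power, and a null structure of the kind exploited in \cite{KM} gains a fixed one.

\section{A Priori Estimates}\label{sec.apriori}

Assume (H1)--(H3).
Constants may depend on $t_1$, the data at $\tau_0$, and the bounds in these hypotheses.
Below we introduce a small parameter $\varepsilon$ and a large parameter $\mu = \mu(\varepsilon)$.
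Constants written $C$ do not depend on them, and neither do the implicit constants in Sections \ref{sec.reg}, \ref{sec.split}, and \ref{sec.grad}.
Note that $K \gtrsim 1$.

\subsection{Regularity of the Time Foliation}\label{sec.reg}

The maximum principle gives $n \leq 3/t^2$.
By (H1) and \eqref{eq.evol}, the metrics $\gamma(t)$ are uniformly equivalent, and by (H2), $n \simeq 1$.
Hence the Sobolev, Caccioppoli, Harnack, and De Giorgi-Nash inequalities hold uniformly in $t$.
So do the following standard bounds \cite{Ar, GW}:
\begin{itemize}
\item For $\mu \geq 1$, the kernel of $(\mu - \Delta)^{-1}$ satisfies $0 < G_\mu \lesssim d^{-1} e^{-c \sqrt{\mu} \, d}$.
\item The Dirichlet Green function $G$ of a small ball $B = B(x, r)$ satisfies $G \lesssim d^{-1}$ and $\|\nabla G(y, \cdot)\|_{L^2(B \setminus B(y, s))} \lesssim s^{-1/2}$. Also $G \gtrsim d^{-1}$ on $B(x, 3r/4)$.
\end{itemize}

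The volumes of small balls are bounded below.
We can therefore rescale and apply the harmonic radius theorem; see \cite{An} or \cite[Thm. 5.4]{Pe}.
It provides, about every point, harmonic coordinates on a ball of radius $r_h$, with
\begin{equation}\label{eq.harm} r_h \simeq \mc{E}_2^{-1} \text{,} \qquad \gamma_{ij} \simeq \delta_{ij} \text{,} \qquad \|\partial \gamma\|_{L^6} + \|\partial^2 \gamma\|_{L^2} \lesssim \mc{E}_2^{1/2} \text{.} \end{equation}

\subsection{Factorization of the Lapse}\label{sec.split}

In the E-S case let $N = 1$.
In the E-M case define $N$ on each slice by
\begin{equation}\label{eq.N} (\mu - \Delta + \rho) N = \mu \text{.} \end{equation}
In both cases put
\[ v = n/N \text{,} \qquad w = \partial_t \log N \text{,} \qquad \Pi(t) = K + \|\nabla v\|_\infty + \|w\|_\infty \text{.} \]

\begin{lemma}\label{thm.kato}
Given $\varepsilon \in (0, 1/2)$, for $\mu$ large and $r_0 = \mu^{-1/2}$ we have $(\mu - \Delta)^{-1} V \leq \varepsilon$ and $1 - \varepsilon \leq N \leq 1$.
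Moreover, for all $t$ and $x$, with $d = d(x, \cdot)$,
\begin{equation}\label{eq.kato} \int_{B(x, r_0)} \left( \frac{V + |\nabla n|^2 + |\nabla N|^2}{d} + \frac{|\nabla n| + |\nabla N|}{d^2} \right) \lesssim \varepsilon \text{,} \end{equation}
and every tensor field $f$ satisfies
\begin{equation}\label{eq.hardy} \int (V + |\nabla n|^2 + |\nabla N|^2) |f|^2 \lesssim \varepsilon \left( \|\nabla f\|_2^2 + \mu \|f\|_2^2 \right) \text{.} \end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq.constr},
\[ (\mu - \Delta)^{-1} (nV) = \mu (\mu - \Delta)^{-1} n - n + \mu^{-1} \text{.} \]
By (H2) this tends to zero uniformly as $\mu \to \infty$.
In the E-M case, $0 < N \leq 1$ and $1 - N = (\mu - \Delta)^{-1} (\rho N)$.
This proves the first two claims.

For $\mu$ large, each $f \in \{n, N\}$ now has oscillation at most $\varepsilon$ on $B(x, 4r_0)$, and $\Delta f \geq -\varepsilon r_0^{-2}$.
On this ball write $f = h - \int G \Delta f$, where $h$ is harmonic.
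Since $|f - h| \leq \varepsilon$, we obtain $\int G(x, \cdot) |\Delta f| \lesssim \varepsilon$.
The same representation for $(f - \inf f)^2$ then gives $\int G(x, \cdot) |\nabla f|^2 \lesssim \varepsilon$.
This bounds the first fraction in \eqref{eq.kato}.

For the second, let $r \leq r_0$.
Section \ref{sec.reg} gives, for some $c > 0$,
\[ r^{-2} \int_{B(x, r)} |\nabla G(\cdot, z)| \lesssim \begin{cases} r^{-1} & d(x, z) \leq 3r \text{,} \\ (r/d(x, z))^c \, G(x, z) & d(x, z) > 3r \text{.} \end{cases} \]
The sum over dyadic $r$ is $O(G(x, z))$.
Likewise $r^{-2} \int_{B(x, r)} |\nabla h| \lesssim \varepsilon (r/r_0)^c$.
This proves \eqref{eq.kato}.
Finally, the weight $W$ in \eqref{eq.hardy} satisfies $(\mu - \Delta)^{-1} W \lesssim \varepsilon$ by \eqref{eq.kato}.
Schur's test for $W^{1/2} (\mu - \Delta)^{-1} W^{1/2}$ yields \eqref{eq.hardy}.
\end{proof}

In the E-M case we differentiate \eqref{eq.N}, using \eqref{eq.rho}, \eqref{eq.var}, and the identity
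\[ v^{-1} \dv (n^2 j) = \dv (nNj) + N^2 j \cdot \nabla v \text{.} \]
The result is
\begin{gather}
\label{eq.Ndot} (\mu - \Delta + \rho) \partial_t N = \dv A + f_0 \text{,} \\
\notag A = nN \dv k + 2nk \nabla N \text{,} \qquad |f_0| \lesssim (|k| + |\nabla v|) \rho + |\nabla n| |\nabla N| \text{.}
\end{gather}

\subsection{Elliptic Estimates}

We give \emph{weight} one to $k$, $Z$, $\nabla N$, $\nabla v$, $w$, and weight two to $\ric$.
Each $\nabla$ adds one, and weights add under products.
Smooth functions of $N$ and $v$ are treated as coefficients.

\begin{lemma}\label{thm.ell}
For $\varepsilon$ small,
\begin{equation}\label{eq.small} \|V\|_2^2 + \|\nabla n\|_4^4 + \|\nabla N\|_4^4 + \|\nabla^2 n\|_2^2 + \|\nabla^2 N\|_2^2 \leq C \varepsilon \mc{E}_2 + C_\mu \text{.} \end{equation}
Every expression of weight at most two, other than $w^2$, is $O(\mc{E}_2^{1/2})$ in $L^2$.
In the E-M case, for $a \in \{k, Z, \nabla N\}$,
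\begin{equation}\label{eq.wboch} \| \, |a| \, \nabla^2 v \|_2 \lesssim \Pi \, \mc{E}_2^{1/2} \text{.} \end{equation}
\end{lemma}

\begin{proof}
Inequality \eqref{eq.hardy} bounds $\|V\|_2^2$ as claimed.
For $f \in \{n, N\}$, it also gives $\|\nabla f\|_4^4 \leq C \varepsilon \|\nabla^2 f\|_2^2 + C_\mu$.
Bochner's inequality $\|\nabla^2 f\|_2^2 \leq \|\Delta f\|_2^2 + \|\ric\|_2 \|\nabla f\|_4^2$ completes the proof of \eqref{eq.small}.
Next, $\|Z\|_4^4 \lesssim \mc{E}_2$ by \eqref{eq.constr}.
Multiplying \eqref{eq.Ndot} by $\partial_t N$ and using \eqref{eq.hardy} gives $\|\partial_t N\|_{H^1} \lesssim \mc{E}_2^{1/2}$.
Products of $w$ with another field are then bounded by \eqref{eq.hardy}.

For the last claim, we compute
\begin{equation}\label{eq.v} \Delta v = -2 \nabla \log N \cdot \nabla v + v |k|^2 - N^{-1} + \mu v N^{-1} (1 - N) \text{.} \end{equation}
Hence $|\Delta v| \lesssim \Pi (1 + |k| + |\nabla N|)$.
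Two integrations by parts give
\[ \int |a|^2 |\nabla^2 v|^2 \lesssim \int \left( |a|^2 |\Delta v|^2 + \Pi^2 |a|^2 |\ric| + \Pi |a| |\nabla a| |\nabla^2 v| \right) \text{,} \]
and \eqref{eq.wboch} follows.
\end{proof}

\subsection{Global Energy Estimates}\label{sec.e2}

An \emph{error term} is a sum of expressions of the following kinds, each containing $w$ at most once:
\begin{itemize}
\item One of $k$, $\nabla v$, $w$ times an expression of weight two.
\item In the E-M case, $a * \nabla^2 v$ with $a$ as in \eqref{eq.wboch}.
\item An expression of weight at most two.
\end{itemize}
Error terms are $O(\Pi \mc{E}_2^{1/2})$ in $L^2$.
We write $\approx$ for equality up to error terms, and $\doteq$ for equality of numbers up to $O(\Pi \mc{E}_2)$.
Define
\begin{gather*}
\beta = \nabla \log N \text{,} \qquad \mf{e} = \ric - S - N^{-1} \nabla^2 N \text{,} \qquad J = j + k \beta \text{,} \\
(\mc{D} h)_{ij} = N^{-3} \nabla^l \left( N^3 (\mc{C} h)_{l(ij)} \right) \text{,}
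\end{gather*}
where parentheses around indices denote symmetrization.
By \eqref{eq.evol},
\begin{equation}\label{eq.kdot} \partial_t k = n \mf{e} - N \nabla^2 v - 2 \nabla N \odot \nabla v + n \, k * k \text{.} \end{equation}

\begin{lemma}\label{thm.system}
In both cases,
\begin{align}
\label{eq.Cdot} \partial_t \mc{C} k &\approx v \, \mc{C} (N \mf{e}) \text{,} \\
\label{eq.edot} \partial_t \mf{e} &\approx n \mc{D} k - \partial_t S - N^{-2} \left[ n \nabla \odot (N^2 J) + \nabla \odot (N^2 \nabla w) \right] \text{.}
\end{align}
In the E-S case, $\partial_t j \approx n \dv \mf{e} - n \nabla (p^2)$.
In the E-M case,
\begin{equation}\label{eq.jdot} \partial_t j \approx v \dv (N \mf{e}) \text{,} \qquad \partial_t J \approx v N^{-1} \dv (N^2 \mf{e}) \text{.} \end{equation}
\end{lemma}

\begin{proof}
Since $\mc{C} \nabla^2 v = \ric * \nabla v$, applying $\mc{C}$ to \eqref{eq.kdot} gives \eqref{eq.Cdot}.
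Taking the divergence instead gives $\partial_t j \approx v \dv (N \mf{e}) - N \nabla \Delta v$.
Here $\nabla \Delta v \approx 0$ in the E-M case by \eqref{eq.v}, and $\nabla \Delta v \approx n \nabla (p^2)$ in the E-S case.
Also $\partial_t (k \beta) \approx n \mf{e} \beta$.
This proves the formulas for $j$ and $J$.
Finally, \eqref{eq.var} and $\nabla n = n \beta + N \nabla v$ give
\begin{align*}
\partial_t \ric &\approx n \left[ \Delta k + 2 \nabla_\beta k - 2 \nabla \odot j - 2 \beta \odot j - 2 \nabla \odot (k \beta) \right] \text{,} \\
-\partial_t (N^{-1} \nabla^2 N) &\approx n \left[ \nabla_\beta k - 2 \nabla \odot (k \beta) \right] - N^{-2} \nabla \odot (N^2 \nabla w) \text{,} \\
\mc{D} k &\approx \Delta k + 3 \nabla_\beta k - \nabla \odot j - 3 \nabla \odot (k \beta) \text{.}
\end{align*}
These combine to give \eqref{eq.edot}.
\end{proof}

\begin{proposition}\label{thm.e2}
If $\varepsilon$ is small, there is a function $\mc{Q}_2(t) \simeq \mc{E}_2(t)$ with $|\mc{Q}_2'| \lesssim \Pi \mc{Q}_2$.
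\end{proposition}

\begin{proof}
Let
\[ \mc{Q}_g = \int N^3 \left( \tfrac12 |\mf{e}|^2 + \tfrac14 |\mc{C} k|^2 - \tfrac12 |J|^2 \right) \text{.} \]
Time derivatives falling on the coefficients $N$ and $\gamma$ contribute $O(\Pi \mc{E}_2)$.
Integration by parts gives
\begin{align*}
\int N^3 n \, \mf{e} \cdot \mc{D} k &\doteq -\tfrac12 \int N^3 v \, \mc{C} k \cdot \mc{C} (N \mf{e}) \text{,} \\
-\int N n \, \mf{e} \cdot \nabla (N^2 J) &\doteq \int v N^2 J \cdot \dv (N^2 \mf{e}) \text{,} \\
-\int N \mf{e} \cdot \nabla (N^2 \nabla w) &= \int N^2 \nabla w \cdot \dv (N \mf{e}) \text{.}
\end{align*}
By Lemma \ref{thm.system}, therefore,
\begin{equation}\label{eq.Qg} \mc{Q}_g' \doteq -\int N^3 \mf{e} \cdot \partial_t S + \begin{cases} \int N^2 v^{-1} \nabla w \cdot \partial_t j & \text{(E-M),} \\ \int n \, j \cdot \nabla (p^2) & \text{(E-S).} \end{cases} \end{equation}

{\it The E-M case.}
Let $Y = \curl (NZ)$.
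By \eqref{eq.em}, $\partial_t Z$ equals $-ivY$ up to terms $k * Z$ and $\nabla v * Z$.
Hence
\begin{gather}
\label{eq.Sdot} \partial_t S \approx (\partial_t \rho) \gamma - 2v \im (\bar{Z} \odot Y) \text{,} \qquad \partial_t j \approx -v \re (\bar{Z} \times Y) \text{,} \\
\label{eq.Ydot} \partial_t Y \approx -iv \curl (NY) + N \nabla w \times Z - 2v \curl (N^2 kZ) \text{.}
\end{gather}
By \eqref{eq.constr} and \eqref{eq.N}, $|\tr \mf{e}| \lesssim 1 + |k|^2$, so the term $(\partial_t \rho) \gamma$ can be discarded in \eqref{eq.Qg}.
Thus $\mc{Q}_g' \doteq \mc{X}$, where
\[ \mc{X} = 2 \int v N^3 \im \mf{e} (\bar{Z}, Y) - \int N^2 \nabla w \cdot \re (\bar{Z} \times Y) \text{.} \]
On the other hand, \eqref{eq.Ydot} and the symmetry of $\curl$ give
\[ \frac{d}{dt} \int \tfrac12 N |Y|^2 \doteq \int N^2 \nabla w \cdot \re (\bar{Z} \times Y) - 2 \re \int N^2 k \left( Z, v \curl (N \bar{Y}) \right) \text{.} \]
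The last integral contains an undifferentiated $k$.
By \eqref{eq.Ydot}, we may therefore replace $v \curl (N \bar{Y})$ in it by $-i \partial_t \bar{Y}$.
By \eqref{eq.kdot}, the last term then becomes
\[ 2 \int N^2 \im k (\bar{Z}, \partial_t Y) \doteq \frac{d}{dt} \int 2 N^2 \im k (\bar{Z}, Y) - 2 \int v N^3 \im \mf{e} (\bar{Z}, Y) \text{.} \]
Both terms of $\mc{X}$ cancel.
So $\mc{Q}_2' \doteq 0$ for
\[ \mc{Q}_2 = C_\mu' + \mc{Q}_g + \int \left( \tfrac12 N |Y|^2 - 2 N^2 \im k (\bar{Z}, Y) \right) \text{,} \]
where $C_\mu'$ is a large constant.
Integration by parts gives
\[ \|\nabla k\|_2^2 = \tfrac12 \|\mc{C} k\|_2^2 + \|j\|_2^2 + \int \ric * k * k \text{,} \qquad \|\nabla Z\|_2^2 = \|\curl Z\|_2^2 - \int \ric (Z, \bar{Z}) \text{.} \]
By \eqref{eq.small}, all the cubic and quartic terms here and in $\mc{Q}_2$, as well as $\|\mf{e} - \ric\|_2^2$, are at most $C \sqrt{\varepsilon} \, \mc{E}_2 + C_\mu$ in size.
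Hence $\mc{Q}_2 \simeq \mc{E}_2$.

{\it The E-S case.}
Let $\Omega = \nabla p + k \nabla \phi$.
From \eqref{eq.evol}, \eqref{eq.es}, and \eqref{eq.var},
\begin{gather*}
\partial_t \Omega \approx n (\nabla \Delta \phi + \mf{e} \nabla \phi) \text{,} \qquad \partial_t \Delta \phi \approx n (\dv \Omega - p |\nabla \phi|^2 + p^3) \text{,} \\
\partial_t S \approx 2n \, \Omega \odot \nabla \phi \text{.}
\end{gather*}
Note that the two terms $\nabla^2 n \nabla \phi$ in $\partial_t \Omega$ cancel.
Therefore
\begin{align*}
\mc{Q}_g' &\doteq -2 \int n \left[ \mf{e} (\Omega, \nabla \phi) + p^2 \nabla p \cdot \nabla \phi \right] \text{,} \\
\frac{d}{dt} \int \left( |\Omega|^2 + |\Delta \phi|^2 \right) &\doteq 2 \int n \left[ \mf{e} (\Omega, \nabla \phi) + (p^3 - p |\nabla \phi|^2) \Delta \phi \right] \text{,} \\
\frac{d}{dt} \int \left( p^2 |\nabla \phi|^2 - \tfrac12 p^4 \right) &\doteq 2 \int n \left[ p^2 \nabla p \cdot \nabla \phi - (p^3 - p |\nabla \phi|^2) \Delta \phi \right] \text{.}
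\end{align*}
The right-hand sides sum to zero.
Let $\mc{Q}_2$ be a large constant plus the three quantities differentiated on the left.
Bochner's identity reads
\[ \|\nabla^2 \phi\|_2^2 + \|\nabla \phi\|_4^4 = \|\Delta \phi\|_2^2 - \int \mf{e} (\nabla \phi, \nabla \phi) \text{.} \]
So $\|\mf{e}\|_2^2 + \|\Delta \phi\|_2^2$ controls $\|\nabla^2 \phi\|_2^2$, $\|S\|_2^2$, and $\|\ric\|_2^2$.
The remaining cubic and quartic terms contain $k$ or $p$, and are absorbed by \eqref{eq.small} as before.
\end{proof}

\section{Local Regularity of the Lapse}\label{sec.lapse}

Let $\delta, \sigma \in (0, 1)$ be small constants, to be fixed after $\varepsilon$ and $\mu$.
Let $\Lambda$ be large in terms of all of these.
We call $I = [t', t''] \subset [\tau_0, t_1)$ \emph{admissible} if its length $r_I$ is at most $r_0$, and
\begin{equation}\label{eq.adm} \sup_I \mc{E}_2 \leq \Lambda^\sigma \text{,} \qquad \sup_I \mc{E}_3 \leq \Lambda^2 \text{,} \qquad \log \Lambda \int_I (K + \mc{M}) \, dt \leq \delta \text{.} \end{equation}
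The purpose of this section is to prove the following.

\begin{theorem}\label{thm.lapse}
If $\varepsilon$ and $\delta$ are small, then $\int_I \Pi \, dt \lesssim 1$ for every admissible $I$.
\end{theorem}

\subsection{Gradients of Harmonic Functions}\label{sec.grad}

\begin{proposition}\label{thm.grad}
Let $\varepsilon, \delta$ be small, $I$ admissible, $t \in I$, and $r \leq r_I$.
Then every function $f$ on $B(x, r)$ satisfies
\begin{equation}\label{eq.grad} |\nabla f(x)| \lesssim r^{-1} \sup_{B(x, r)} |f| + \int_{B(x, r)} \frac{|\Delta f|}{d(x, \cdot)^2} \text{.} \end{equation}
\end{proposition}

\begin{proof}
Let $\Theta(r)$ be the least number $\Theta \geq 1$ such that $s |\nabla h(x)| \leq \Theta \sup |h|$ whenever $t \in I$, $s \leq r$, and $h$ is $\gamma(t)$-harmonic on a ball $B(x, s)$.
It suffices to prove $\Theta(r_I) \lesssim 1$.
Indeed, then $|\nabla_x G(x, \cdot)| \lesssim d^{-2}$, and \eqref{eq.grad} follows from Green's representation.
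We have $\Theta(2r) \leq 2\Theta(r)$.
Also $\Theta(0+) \lesssim 1$, since $\gamma$ is smooth on the compact set $I \times \Sigma$.
By induction over dyadic scales, it is therefore enough to show that $\Theta = \Theta(r)$ satisfies
\begin{equation}\label{eq.boot} \Theta^2 \lesssim \Theta + (\varepsilon + \delta) \Theta^6 \text{,} \qquad r \leq r_I \text{.} \end{equation}

Let $h_*$ be $\gamma(t_*)$-harmonic on $B(x, r)$, with $|h_*| \leq 1$.
Let $B = B(x, r/2)$, with Green function $G$ at time $t$.
Let $h(t)$ be the $\gamma(t)$-harmonic function on $B$ with the boundary values of $h_*$, and put $\alpha = dh$.
Then $|h| \leq 1$ and $\|\alpha\|_{L^2(B)}^2 \lesssim r$.
On $B(x, r/4)$,
\[ |\alpha| \lesssim \Theta r^{-1} \text{,} \qquad |\nabla_y G(y, z)| \lesssim \Theta d(y, z)^{-2} \text{,} \qquad |\nabla_y \nabla_z G(y, z)| \lesssim \Theta^2 d(y, z)^{-3} \text{.} \]

{\it Step 1: time derivatives.}
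We claim that for $y \in B(x, r/8)$,
\begin{equation}\label{eq.tder} |\partial_t \alpha (y)| \lesssim \Theta^3 r^{-1} K \log \Lambda \text{,} \qquad |\partial_t G(x, y)| \lesssim \Theta^2 K d(x, y)^{-1} \text{.} \end{equation}
With $b = n (2k - t\gamma)$, we have
\[ \Delta \partial_t h = -\dv (b \alpha) \text{,} \quad \partial_t h|_{\partial B} = 0 \text{,} \qquad \partial_t G(x, y) = -\int_B b \left( \nabla G(x, \cdot), \nabla G(y, \cdot) \right) \text{.} \]
The second claim follows from the pointwise bound for $\nabla G$ in $B(x, r/4)$ and its $L^2$ bound outside.
For the first, let $r_1 = r \Lambda^{-C}$, and split $b\alpha$ into three parts.
\begin{itemize}
\item The part outside $B(x, r/4)$ produces a function with Dirichlet energy $O(K^2 r)$ which is harmonic in $B(x, r/4)$.
Its gradient at $y$ is $O(\Theta K/r)$.

\item The part in $B(x, r/4) \setminus B(y, r_1)$ contributes $O(\Theta^3 r^{-1} K \log \Lambda)$, by the bound for $\nabla_y \nabla_z G$.

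\item Let $a$ be the part cut off smoothly to $B(y, 2r_1)$.
It contributes at most a multiple of $\Theta r_1^{1/4} \|\dv a\|_4$.
Interior estimates in the coordinates \eqref{eq.harm} give $r_1^{1/4} \|\nabla \alpha\|_{L^4(B(y, 2r_1))} \lesssim \Theta/r$.
Also $r_1^{1/4} \|\nabla b\|_4 \leq 1$ by \eqref{eq.adm}, if $C$ is large.
So this contribution is $O(\Theta^2 K/r)$.
\end{itemize}
This proves \eqref{eq.tder}.
In particular, $r |\alpha(t, x) - \alpha(t_*, x)| \lesssim \delta \Theta^3$ on $I$.

{\it Step 2: Bochner's formula.}
Let $\zeta$ be a cutoff to $B(x, r/8)$, independent of $t$, equal to $1$ on $B(x, r/16)$, with $|\nabla \zeta| \lesssim 1/r$.
Write $G = G(x, \cdot)$ and $\psi = \zeta^2 G$.
Multiply $\frac12 \Delta |\alpha|^2 = |\nabla \alpha|^2 + \ric(\alpha, \alpha)$ by $n\psi$, and eliminate $n \ric$ using \eqref{eq.evol}.
Since $\dv \alpha = 0$,
\[ \int \psi \nabla^2 n (\alpha, \alpha) = -\int (\nabla n \cdot \alpha) (\nabla \psi \cdot \alpha) - \tfrac12 \int \psi \nabla n \cdot \nabla |\alpha|^2 \text{.} \]
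We obtain
\begin{multline*}
\tfrac12 \int n \nabla \psi \cdot \nabla |\alpha|^2 + \int n \psi |\nabla \alpha|^2 \\
= \int (\nabla n \cdot \alpha) (\nabla \psi \cdot \alpha) - \int \psi \, (\partial_t k + nS + n \, k * k) (\alpha, \alpha) \text{.}
\end{multline*}
The first term on the left equals
\[ \tfrac12 n |\alpha|^2 (x) + \int n G \zeta \nabla \zeta \cdot \nabla |\alpha|^2 - \tfrac12 \int |\alpha|^2 \nabla G \cdot \nabla (n \zeta^2) \text{.} \]
In both matter models, $S \geq -V \gamma$.
Absorbing $\nabla \alpha$ by Cauchy's inequality gives
\begin{multline*}
\tfrac12 n |\alpha|^2 (x) + \int \psi \, \partial_t k (\alpha, \alpha) \\
\lesssim \int_{B(x, r/8)} |\alpha|^2 \left[ G \left( |\nabla \zeta|^2 + |\nabla n|^2 + V \right) + |\nabla G| \left( |\nabla \zeta| + |\nabla n| \right) \right] \lesssim \frac{\Theta + \varepsilon \Theta^3}{r^2} \text{.}
\end{multline*}
The terms without $\nabla \zeta$ were bounded by \eqref{eq.kato}.
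In the terms with $\nabla \zeta$ we used the $L^2$ bounds for $\alpha$ and $\nabla G$, placing at most one factor $\alpha$ in $L^\infty$.

{\it Step 3: averaging.}
As $r \leq r_I$, there is $\chi(t) \geq 0$, compactly supported in the interior of $I$, with $\int \chi = 1$, $\chi \lesssim r^{-1}$, and $|\chi'| \lesssim r^{-2}$.
By \eqref{eq.kato}, $\int_B |k| d^{-1} \lesssim r$.
Integrating by parts in $t$ and using \eqref{eq.tder},
\[ \left| \int_I \chi \int \psi \, \partial_t k (\alpha, \alpha) \, dt \right| \lesssim \frac{\Theta^4 \log \Lambda}{r^2} \int_I K \, dt \leq \frac{\delta \Theta^4}{r^2} \text{.} \]
Together with Steps 1 and 2, this gives $r^2 |\nabla h_*(x)|^2 \lesssim \Theta + (\varepsilon + \delta) \Theta^6$.
The same holds at all smaller radii, which proves \eqref{eq.boot}.
\end{proof}

We now fix $\varepsilon$, $\mu$, and $\delta$.

\subsection{The Hessian of the Green Function}

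\begin{lemma}\label{thm.stern}
Let $G = G(x, \cdot)$ be the Dirichlet Green function of a small ball centered at $x$.
If $\zeta$ is the square of a function in $C_c^\infty(0, \infty)$, then
\begin{equation}\label{eq.stern} \int_{\{\nabla G \neq 0\}} \zeta(G) \left( \frac{|\nabla^2 G|^2}{|\nabla G|} + R |\nabla G| \right) \leq 8\pi \int_0^\infty \zeta \, ds + 2 \int \zeta''(G) |\nabla G|^3 \text{.} \end{equation}
\end{lemma}

\begin{proof}
Let $R_s$ be the scalar curvature of a regular level set $\{G = s\}$.
The weighted form of Stern's inequality for harmonic functions, given at the end of \cite[Sec. 2]{St}, states that
\[ \int_0^\infty \zeta(s) \int_{\{G = s\}} \left( \frac{|\nabla^2 G|^2}{|\nabla G|^2} + R - R_s \right) ds \leq -2 \int \nabla \zeta(G) \cdot \nabla |\nabla G| \text{.} \]
The right-hand side equals $2 \int \zeta''(G) |\nabla G|^3$.
Each component of a regular level set bounds a region in the ball.
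By the maximum principle this region contains $x$, and two components cannot be nested.
So the level set is connected, and $\int R_s \leq 8\pi$ by Gauss-Bonnet.
The coarea formula gives \eqref{eq.stern}.
\end{proof}

Let $t \in I$, and take the ball to be $B(x, r_I)$.
For $s \geq C/r_I$, we have $d(x, \cdot) \simeq 1/s$ where $G \simeq s$, and $|\nabla G| \lesssim s^2$ there by \eqref{eq.grad}.
Since $R \geq -t^2$, inequality \eqref{eq.stern} bounds the integral of $|\nabla^2 G|^2 / |\nabla G|$ over $\{s \leq G \leq 2s\}$ by $O(s)$.
The integral of $|\nabla G|$ over this set is $O(1/s)$.
Moreover $\nabla^2 G = 0$ almost everywhere on the critical set.
Hence
\begin{equation}\label{eq.hess} \int_{\{s \leq G \leq 2s\}} |\nabla^2 G| \lesssim 1 \text{,} \qquad s \geq C/r_I \text{.} \end{equation}

\subsection{Proof of Theorem \ref{thm.lapse}}

Apply \eqref{eq.grad} to $v$, with $r = r_I$.
By \eqref{eq.kato} and a dyadic decomposition,
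\[ \int_{B(x, r_I)} \frac{|k|^2}{d^2} \lesssim \sum_r \min (K^2 r, r^{-1}) \lesssim K \text{.} \]
In the E-M case, the first term of \eqref{eq.v} contributes at most $C \varepsilon \|\nabla v\|_\infty$, which is absorbed.
In the E-S case, the term $np^2$ in $\Delta v$ contributes $O(\mc{M})$ at each dyadic scale above $\Lambda^{-C}$, and $O(1)$ below.
Thus
\begin{equation}\label{eq.gradv} \|\nabla v\|_\infty \lesssim r_I^{-1} + K + \mc{M} \log \Lambda \text{.} \end{equation}

It remains to bound $w$ in the E-M case.
Since $(\mu - \Delta)^{-1} \rho \leq \varepsilon$, equations \eqref{eq.Ndot} and \eqref{eq.kato} give
\[ \|\partial_t N\|_\infty \lesssim K + \|\nabla v\|_\infty + \sup_x \left| \int A \cdot \nabla G_\mu(x, \cdot) \right| \text{.} \]
Fix $x$, and let $G$ be as in \eqref{eq.hess}.
By \eqref{eq.grad}, $|\nabla G_\mu| \lesssim (r_I d)^{-1}$ where $d \gtrsim r_I$.
On $B(x, r_I)$, the function $G_\mu - G$ has Laplacian $\mu G_\mu \lesssim r_I^{-2} d^{-1}$ and boundary values $O(1/r_I)$.
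So it is $O(1/r_I)$ throughout, and \eqref{eq.grad} gives $|\nabla (G_\mu - G)| \lesssim (r_I d)^{-1}$ for $d \leq r_I/2$.

Let $r_1 = r_I \Lambda^{-C}$, and let $c > 0$ be small.
Let $\chi$ be a cutoff to $\{r_1 \leq d \leq 2c r_I\}$, equal to $1$ on $\{2r_1 \leq d \leq c r_I\}$, with $|\nabla \chi| \lesssim 1/d$.
Since $|A| \lesssim V + |\nabla N|^2$,
\[ \int |A| \, |\nabla G_\mu - \chi \nabla G| \lesssim \frac{1}{r_I} \int \frac{|A|}{d} + r_1^{1/4} \|A\|_4 \lesssim \frac{1}{r_I} \text{.} \]
In the remaining term we move the divergence off $k$:
\[ \left| \int \chi A \cdot \nabla G \right| \lesssim K \int \left( \chi |\nabla^2 G| + \frac{|\nabla \chi| + \chi |\nabla n| + \chi |\nabla N|}{d^2} \right) \lesssim K \log \Lambda \text{.} \]
Here we used \eqref{eq.kato}, and \eqref{eq.hess} on $O(\log \Lambda)$ shells.
With \eqref{eq.gradv}, this proves
\[ \Pi \lesssim r_I^{-1} + (K + \mc{M}) \log \Lambda \text{.} \]
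Integration over $I$ completes the proof. \qed

\section{Higher-Order Energy Estimates}\label{sec.higher}

Let $I = [t', t'']$ be admissible.
We write $X \la Y$ if $X \leq C_\sigma \Lambda^{C\sigma} Y$, with $C$ independent of $\sigma$.
We call $k$, $Z$, $\ric$ and their covariant derivatives \emph{primary}.
We call $\nabla N$, $\nabla v$, $w$ and their covariant derivatives \emph{secondary}.
Let
\[ U = (\ric, \nabla k, \nabla Z, \nabla \bar{Z}) \text{,} \qquad m(t) = 1 + \|k\|_\infty + \|Z\|_\infty \text{,} \qquad y(t) = 1 + \|U\|_4 \text{.} \]
Fields of weight one are $\la 1$ in $H^1$.
So the Gagliardo-Nirenberg inequalities give
\begin{equation}\label{eq.gn} m \la \Lambda^{1/2} \text{,} \qquad m \la y^{2/3} \text{,} \qquad y \la \Lambda^{3/4} \text{.} \end{equation}
Elliptic theory in the coordinates \eqref{eq.harm} gives, for tensors $\xi$ and $2 \leq q \leq 4$,
\begin{equation}\label{eq.hodge} \|\nabla \xi\|_q \la \|\dv \xi\|_q + \|\curl \xi\|_q + \|\xi\|_q \text{,} \end{equation}
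where the divergence and curl act on the first index.

\begin{lemma}\label{thm.second}
On $I$ we have $\|\nabla n\|_\infty + \|\nabla N\|_\infty \la 1$ and $\|\nabla^3 n\|_4 \la my$.
Moreover $\|f\|_{H^2} \la m$ for $f \in \{\nabla N, \nabla v, w, \partial_t n\}$.
\end{lemma}

\begin{proof}
Since $\|V\|_{3 + \sigma} \la 1$, the first bound follows from \eqref{eq.hodge} and Sobolev embedding.
Applying \eqref{eq.hodge} to $\nabla^2 n$ and $\nabla^2 N$ gives the bounds for their derivatives.
The right-hand side of \eqref{eq.Ndot} is $\la m$ in $L^2$, which gives the bound for $w$.
The same is true of the right-hand side of
\[ (V - \Delta) \partial_t n = [\partial_t, \Delta] n - n \partial_t V \text{.} \]
As $V \geq t^2/3$, we obtain $\|\partial_t n\|_{H^1} \la m$.
As $\|V\|_3 \la 1$, we then obtain $\|\Delta \partial_t n\|_2 \la m$.
\end{proof}

\subsection{Strichartz Estimates}

We use the main theorem of \cite{ST} in the following form.
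The unknown may be vector-valued; cf. \cite[Sec. 1.2]{AIT}.

\begin{theorem}[Smith-Tataru]\label{thm.st}
Consider $g^{\alpha\beta}(u) \partial_\alpha \partial_\beta u = q^{\alpha\beta}(u) \partial_\alpha u \partial_\beta u$ on $\R^{1+3}$.
Here $g$ is Lorentzian with $g^{00} = -1$, and $g$, $g^{-1}$, $q$ are bounded together with their derivatives.
Let $s > 2$.
There is $T_s > 0$ such that data in the unit ball of $H^s \times H^{s-1}$ give a solution on $[-T_s, T_s]$ with
\[ \|\partial u\|_{L^\infty H^{s-1}} + \|\partial u\|_{L^2 L^\infty} \leq C_s \text{.} \]
Let $1 \leq r \leq s + 1$ and $\varrho < r - 2$.
For solutions of $g^{\alpha\beta}(u) \partial_\alpha \partial_\beta f = 0$, the norm $\|\langle D_x \rangle^\varrho \partial f\|_{L^2 L^\infty}$ is bounded by a constant times the $H^r \times H^{r-1}$ norm of the data at any one time.
\end{theorem}

Below, $u$ consists of the components of $g$ minus the Minkowski metric, together with either $\phi$ minus a constant or a potential for $F$.
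We write $P_\nu$, $\nu \geq 1$, for the inhomogeneous spatial Littlewood-Paley projections.

\begin{proposition}\label{thm.str}
The set $I \times \Sigma$ is covered by $\la 1$ wave coordinate charts, with a subordinate partition of unity whose gradients are $\la 1$.
In each chart $g$, $g^{-1}$, $T$ are bounded, and $|\partial u| + |\partial T| \la \Lambda^{1/2}$.
The function $u$ extends to a time slab in $\R^{1+3}$, on which
\begin{equation}\label{eq.str} \|\partial^2 u\|_{L^4} \la \Lambda^{1/2} \text{,} \qquad \|P_\nu \partial_x \partial u\|_{L^4} \la \min \left( \nu^{1/2}, \Lambda^{3/4} \nu^{-1/4} \right) \text{.} \end{equation}
Moreover,
\begin{equation}\label{eq.L4} \int_I y^4 \, dt \la \Lambda^2 \text{.} \end{equation}
\end{proposition}

\begin{proof}
Fix $(t_*, x_*) \in I \times \Sigma$, and use the coordinates \eqref{eq.harm}, normalized so that $\gamma_{ij}(x_*) = \delta_{ij}$.
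Form the usual wave gauge data with unit lapse and zero shift.
In the E-M case use the Lorenz gauge, with a local potential for $H$ which gains one Sobolev derivative.
Subtracting constants, we arrange that $u(x_*) = 0$.
By elliptic regularity for $\gamma$, the data are $\la 1$ in $H^2 \times H^1$ and $\la \Lambda$ in $H^3 \times H^2$.
Hence they are $\la 1$ in $H^{2+\sigma} \times H^{1+\sigma}$.

Dilate a ball of radius $r_*$ to unit size.
This gains a factor $r_*^{1/2}$ in the last norm.
So the data, cut off outside the unit ball, are small for some $r_*$ with $r_*^{-1} \la 1$.
By Lemma \ref{thm.second} we may also require $r_* \|\nabla n\|_\infty \leq 1$ on $I$.
After division by $-g^{00}$, and modification of the coefficients for large $u$, the reduced equations have the form required in Theorem \ref{thm.st}.
We apply that theorem with $s = 2 + \sigma$, and shorten the time so that $u$ stays small.

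The classical energy estimate gives $\|\partial u\|_{L^\infty H^2} \la \Lambda$.
The nonlinearity is therefore $\la \Lambda^{1/2}$ in $L^1 H^{3/2 + \sigma}$.
Duhamel's formula, with $r = 5/2 + \sigma$, gives $\|\langle D_x \rangle^{1/2} \partial u\|_{L^2 L^\infty} \la \Lambda^{1/2}$.
Undoing the dilation costs factors $\la 1$.
Now
\[ \|P_\nu \partial u\|_{L^4}^2 \leq \|P_\nu \partial u\|_{L^2 L^\infty} \|P_\nu \partial u\|_{L^\infty L^2} \la \min \left( \nu^{-1}, \Lambda^{3/2} \nu^{-5/2} \right) \text{.} \]
This proves \eqref{eq.str}; second time derivatives are recovered from the equation.

In the domain of dependence of the ball, $u$ solves the Einstein equations.
By geometric uniqueness it describes a part of the maximal development of our data.
Along the normal curves, $D_T T = \nabla \log n$, and the Christoffel symbols lie in $L^2 L^\infty$.
So $T$ stays close to its initial value for $t \in I$ with $|t - t_*| \leq c_\sigma r_*$.
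In particular, the normal curves from $B(x_*, c_\sigma r_*)$ stay in the chart for these times.
This gives the covering.
The pointwise bounds follow from Sobolev embedding and \eqref{eq.gn}.
Finally, \eqref{eq.str} bounds the spacetime curvature and $D\mf{F}$ in $L^4$.
The Gauss and Codazzi equations and \eqref{eq.hodge} then give \eqref{eq.L4}.
\end{proof}

\subsection{A Trilinear Estimate}

By a \emph{term} we mean a complete contraction of primary and secondary fields, formed with $\gamma$ and its volume form, times a smooth function of $N$ and $v$.
We require the matter factors to occur in pairs.
In the E-M case, each pair must consist of one factor from $Z$ and one from $\bar{Z}$.
This property is preserved in all of our calculations, because the equations are invariant under $\phi \mapsto -\phi$ and under $Z \mapsto e^{i\theta} Z$.

\begin{proposition}\label{thm.null}
There is $c_0 > 0$, independent of $\sigma$, such that every cubic term $\mc{N}(U, U, \nabla U)$ and every interval $I' \subset I$ satisfy
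\[ \left| \int_{I'} \int \mc{N}(U, U, \nabla U) \, dt \right| \la \Lambda^{2 - c_0} \text{.} \]
\end{proposition}

H\"older's inequality and \eqref{eq.L4} would give this with $c_0 = 0$.

\begin{proof}
{\it Step 1: polarization.}
Use components in an oriented orthonormal frame $e_\alpha$ with $e_0 = T$.
Write $\kappa_{lij} = \nabla_l k_{ij}$ and $z_l = \nabla_l Z$.
By \eqref{eq.evol}--\eqref{eq.var} and the Bianchi identity, $U$ solves a first-order system with principal part $\mc{A}(e) U$.
Here $\mc{A}$ has constant coefficients, and $\mc{A}(\partial) U = 0$ stands for
\begin{gather*}
\partial_0 \kappa_{lij} = \partial_l \ric_{ij} \text{,} \qquad \partial^l \kappa_{lij} = \partial_0 \ric_{ij} \text{,} \qquad \partial_{[m} \kappa_{l]ij} = 0 \text{,} \\
\partial^i \ric_{ij} = 0 \text{,} \qquad \partial_l \tr \ric = 0 \text{,} \qquad \partial_{[m} z_{l]} = 0 \text{,}
\end{gather*}
together with the flat first-order matter equations for each $z_l$, and their conjugates for $\bar{z}_l$.

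Consider the kernel of the symbol at $\xi = (\xi_0, \xi') \neq 0$.
It is trivial if $\xi' = 0$.
Otherwise $\kappa = \xi' \otimes h$, where $\xi_0 h = \ric$ and $|\xi'|^2 h = \xi_0 \ric$.
Similarly $z = \xi' \otimes \zeta$, where $\zeta$ is the amplitude of a plane wave solving the matter equations.
So the kernel is trivial unless $\omega = \xi'/\xi_0$ is a unit vector.
In that case it depends only on $\omega$, and we call it $\mc{V}_\omega$.

A rotation by $\varphi$ about $\omega$ acts on $\mc{V}_\omega$ as follows.
The tensor $h$ is transverse and traceless, so the gravitational part has eigenvalues $e^{\pm 2i\varphi}$.
The scalar field part is invariant.
For the Maxwell field $\zeta = -i \omega \times \zeta$, so $\nabla Z$ has one of the eigenvalues $e^{\pm i\varphi}$, and $\nabla \bar{Z}$ has the other.
Thus a pair of matter factors is invariant, and the number of gravitational factors in $\mc{N}$ is odd.
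No product of the corresponding characters is trivial.
Since $\mc{N}$ is rotation invariant,
\begin{equation}\label{eq.null} \mc{N}(X_1, X_2, \omega \otimes X_3) = 0 \text{,} \qquad X_1, X_2, X_3 \in \mc{V}_\omega \text{.} \end{equation}

{\it Step 2: freezing the coefficients.}
We may work in one chart of Proposition \ref{thm.str}, with a frame obtained by the Gram-Schmidt process.
By that proposition and Lemma \ref{thm.second}, the frame and all coefficients have spacetime gradients $\la \Lambda^{1/2}$.
Take a partition $\sum_Q \chi_Q^3 = 1$ adapted to coordinate cubes of side $\ell = \Lambda^{-3/5}$.
The cubes meeting the ends of $I' \times \Sigma$ contribute $\la \ell \Lambda^{5/2} = \Lambda^{19/10}$, by \eqref{eq.gn}.

On each remaining cube we freeze the coefficients, and choose linear coordinates in which the frozen frame is $\partial_\alpha$.
Put $U_Q = \chi_Q U$.
For a family $f = (f_Q)$, write $\tn{f}_q^q = \sum_Q \|f_Q\|_{L^q(\R^4)}^q$, and let $U$ also denote the family $(U_Q)$.
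With $\lambda_2 = 1$ and $\lambda_4 = \Lambda^{1/2}$, we have $\tn{U}_q \la \lambda_q$.
The equations also give $\tn{\partial U}_2 \la \Lambda$.
The coefficients vary by $\la \Lambda^{-1/10}$ on each cube.
Up to errors $\la \Lambda^{19/10}$, we must therefore estimate
\begin{equation}\label{eq.sum} \sum_Q \left| \int_{\R^4} \mc{N}(U_Q, U_Q, \partial_x U_Q) \right| \text{,} \end{equation}
where $\mc{N}$ now has constant coefficients.

The lower-order part of the system consists of $\nabla^3 n$, products of total weight three, and connection coefficients times $U$.
These are $\la \Lambda^{1/2} \lambda_q$ in $L^q(I \times \Sigma)$, by Lemma \ref{thm.second} and \eqref{eq.L4}.
Writing the error made in freezing the frame in divergence form, we find, for $q \in \{2, 4\}$,
\begin{equation}\label{eq.frozen} \mc{A}(\partial) U_Q = \partial f_Q + f_Q' \text{,} \qquad \tn{f}_q \la \Lambda^{-1/10} \lambda_q \text{,} \qquad \tn{f'}_q \la \Lambda^{3/5} \lambda_q \text{.} \end{equation}

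{\it Step 3: localization in frequency.}
Let $L \leq \Lambda^{1/10}$ be a small power of $\Lambda$.
Let $P$ be a smooth spacetime multiplier equal to $1$ for $\Lambda/L \leq |\xi| \leq \Lambda L$, and supported where $\Lambda/(2L) \leq |\xi| \leq 2 \Lambda L$.
We claim that
\begin{equation}\label{eq.trunc} \tn{(1 - P) U}_4 \la \Lambda^{1/2} L^{-1/8} \text{.} \end{equation}
On each cube, $\ric$ and $\nabla Z$ are constant linear combinations of $\partial_x \partial u$, up to errors of total $L^4$ norm $\la \Lambda^{2/5}$.
For these components it thus suffices to consider $\chi_Q \partial_x \partial u$, using \eqref{eq.str}.
\begin{itemize}
\item For the low frequencies let $\nu = \Lambda/L$.
In $L^4$, we have $P_{\leq \nu} \partial_x \partial u \la \nu^{1/2}$ and $P_{>\nu} \partial u \la \nu^{-1/2}$.
The remaining derivative on the latter costs $\nu + \ell^{-1} \lesssim \nu$.
The total is $\la \nu^{1/2}$.

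\item For the high frequencies let $\nu = \Lambda L^{1/2}$.
In $L^4$, we have $P_{>\nu} \partial_x \partial u \la \Lambda^{1/2} L^{-1/8}$.
The spacetime gradient of $P_{\leq \nu} \partial_x \partial u$ is $\la \nu \Lambda^{1/2}$, so this part contributes $\la \Lambda^{1/2} L^{-1/2}$.
\end{itemize}
The first three equations of Step 1 form an elliptic system for $\kappa$ on $\R^4$, with source $\partial \ric$.
Thus, at frequencies above $\Lambda^{5/8}$, $\kappa_Q$ is a Mikhlin multiplier applied to $\ric_Q$, with an error $\la \Lambda^{1/2 - 1/40}$ in $\tn{\cdot}_4$ by \eqref{eq.frozen}.
For the lower frequencies, note that $\|\kappa_Q\|_{L^2}^2 \la \ell$ and $\tn{\kappa}_2 \la 1$.
Bernstein's inequality bounds their contribution by $\la \Lambda^{5/8} \ell^{1/4} = \Lambda^{1/2 - 1/40}$.
This proves \eqref{eq.trunc}.

We now insert $P$ in the first two factors of \eqref{eq.sum}.
Only frequencies up to $4 \Lambda L$ of the third factor then matter, and those below $\Lambda/L$ contribute $\la \Lambda^2/L$.
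At the total cost $\Lambda^2 L^{-1/8}$, we have replaced the three copies of $U$ by families $U^1, U^2, U^3$ with frequencies $\Lambda/L \lesssim |\xi| \lesssim \Lambda L$.
They satisfy
\begin{equation}\label{eq.approx} \tn{U^i}_q \la \lambda_q \text{,} \qquad \tn{\mc{A}(\partial) U^i}_q \la L \Lambda^{9/10} \lambda_q \text{.} \end{equation}

{\it Step 4: localization in angle.}
Let $\theta$ be a small negative power of $\Lambda$.
Where $\big| |\xi'| - |\xi_0| \big| \gtrsim \theta^2 |\xi|$, Step 1 shows that $\mc{A}(\xi)$ has a left inverse, with symbol bounds polynomial in $\theta^{-1}$.
By \eqref{eq.approx}, we can remove this region from the spectrum of $U^i$, with an error $\la (L/\theta)^C \Lambda^{-1/10} \lambda_q$.

Decompose the rest as $\sum_\omega U^i_\omega$, by a smooth partition of unity at scale $\theta$ in the variable $\xi'/\xi_0$.
Here $\omega$ runs over a $\theta$-net of the unit sphere.
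On our frequency range, these multipliers have kernels of $L^1$ norm $O(L^C)$, uniformly in $\theta$, as one sees by a linear change of variables.
Their supports have bounded overlap.
Interpolation between $L^2$ and $L^\infty$ gives $\tn{U^i_\omega}_q \la L^C \lambda_q$, where the norm now includes the $\ell^q$ sum over $\omega$.

The component of a vector $X$ orthogonal to $\mc{V}_\omega$ is a bounded linear function of $\mc{A}(1, \omega) X$.
Also
\[ \mc{A}(1, \omega) = \xi_0^{-1} \mc{A}(\xi) + \mc{A}(0, \omega - \xi'/\xi_0) \text{.} \]
Put $\eta = L^C (\theta + \theta^{-C} \Lambda^{-1/10})$.
It follows that we can replace $U^i_\omega$ by its projection to $\mc{V}_\omega$, with an error $\la \eta \lambda_q$.
Likewise we can replace $\partial_x U^3_\omega$ by $\omega \otimes \partial_0 U^3_\omega$, with an error $\la \eta \Lambda$.

Suppose that three frequencies in our supports sum to zero.
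Their Minkowski squares are $O(\theta^2 L^2 \Lambda^2)$, and hence so are their mutual Minkowski products.
The three directions $\omega$ therefore agree up to $O(\theta L^2)$.
So each $\omega$ occurs in $O(L^C)$ interacting triples.
On each triple, \eqref{eq.null} and rotation invariance gain a factor $O(\theta L^2)$.
H\"older's inequality with exponents $(4, 4, 2)$ now bounds \eqref{eq.sum} by
\[ \la \Lambda^2 \left[ L^{-1/8} + L^C \left( \theta + \theta^{-C} \Lambda^{-1/10} \right) \right] \text{.} \]
Take $\theta = L^{-C-1}$, and let $L$ be a sufficiently small fixed power of $\Lambda$.
\end{proof}

\subsection{Energy Inequalities}

We may assume that $c_0 \leq 1/4$.
Call a function of $t$ \emph{negligible} if its integral over each $[t', t] \subset I$ is
\[ O \left( \int_{t'}^t \Pi \mc{E}_3 \, ds \right) + O_\sigma \left( \Lambda^{2 - c_0 + C\sigma} \right) \text{.} \]
We write $\equiv$ for equality up to negligible functions.
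Call a cubic term \emph{critical} if one factor is an undifferentiated $Z$, $\bar{Z}$, or $\nabla N$, and the other two are primary.

\begin{lemma}\label{thm.negl}
Consider a term with at least three factors.
If its weight is at most six, its integral over $\Sigma$ is $\la \Lambda^{3/2}$.
If its weight is seven and it is not critical, its integral is negligible.
\end{lemma}

\begin{proof}
Integrating by parts, we may assume that each factor has weight at most three.
This does not create critical terms.
The first claim follows from H\"older's and Sobolev's inequalities, the extreme cases being the weights $(1, 2, 3)$ and $(2, 2, 2)$.

For the second, Lemma \ref{thm.second} shows that secondary fields of weight three are $\la m$ in $L^2$, and that those of weight two are $\la m^{3/4} \la y^{1/2}$ in $L^4$.
Products of several factors with total weight three are also $\la m$ in $L^2$.
Suppose the term has four or more factors, or a secondary factor of weight at least two.
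Then its integral is
\[ \la m^2 \Lambda + m y^2 + y^{3/2} \Lambda \text{.} \]
By \eqref{eq.gn} and \eqref{eq.L4}, the time integral of this is $\la \Lambda^{7/4}$.
Two cases remain.
For weights $(1, 3, 3)$, the first factor is $k$, $\nabla v$, or $w$, and we get $O(\Pi \mc{E}_3)$.
For weights $(2, 2, 3)$, we apply Proposition \ref{thm.null}.
\end{proof}

In particular, the derivative of an error term of Section \ref{sec.e2}, paired with an expression of weight three, has negligible integral.
The same holds for terms in which $\partial_t$ falls on the metric, the connection, or a coefficient $N$.

\begin{proposition}\label{thm.e3}
We have $\mc{E}_3(t'') \lesssim \mc{E}_3(t') + C_\sigma \Lambda^{2 - c_0 + C\sigma}$.
\end{proposition}

\begin{proof}
Let $\mf{a} = N \mc{D} k$ and $\mf{c} = \mc{C}(N \mf{e})$, and put
\[ \mc{Q}_{g,3} = \int N^3 \left( \tfrac12 |\mf{a}|^2 + \tfrac14 |\mf{c}|^2 \right) \text{.} \]
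By \eqref{eq.Cdot} and \eqref{eq.edot},
\begin{align*}
\mc{Q}_{g,3}' &\equiv \int v N \mf{a}^{ij} \nabla^l (N^3 \mf{c}_{lij}) + \tfrac12 \int v N^3 \mf{c} \cdot \mc{C} (N \mf{a}) - \tfrac12 \int N^3 \mf{c} \cdot \mc{C} (N \partial_t S) \\
&\qquad - \tfrac12 \int N^3 \mf{c} \cdot \mc{C} \left( v \nabla \odot (N^2 J) + N^{-1} \nabla \odot (N^2 \nabla w) \right) \text{.}
\end{align*}
After an integration by parts, the sum of the first two integrals is negligible.
The part containing $w$ is negligible, since $\mc{C} \nabla^2 w = \ric * \nabla w$ and the other terms contain both $\nabla N$ or $\nabla^2 N$ and a derivative of $w$.
For the part containing $J$, we use
\[ (\mc{C} (\nabla \odot \xi))_{lij} = \tfrac12 \nabla_j (\nabla_l \xi_i - \nabla_i \xi_l) + \ric * \xi \text{,} \]
and move $\nabla_j$ onto $\mf{c}$.
Now $J$ is quadratic.
Also $\nabla^j \mf{c}_{lij}$ is at least quadratic, because up to curvature terms it is the exterior derivative of
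\[ \dv (N \mf{e}) = \tfrac12 N \nabla R - \dv (NS) - \nabla \Delta N \text{.} \]
So this part has at least four factors, and is negligible.

Next, $2 \dv \ric = \nabla R$ is quadratic by \eqref{eq.constr}.
Hence $\mc{D}(N \mf{e})$ equals $N \Delta \ric$ up to nonlinear terms, and
\begin{equation}\label{eq.Q3} \mc{Q}_{g,3}' \equiv \int N^4 \mc{D} (N \mf{e}) \cdot \partial_t S \equiv \int N^5 \Delta \ric \cdot \, \partial_t S \text{.} \end{equation}

{\it The E-M case.}
Since $\Delta R$ is quadratic, \eqref{eq.Sdot} and \eqref{eq.Q3} give $\mc{Q}_{g,3}' \equiv -\mc{Y}$, where
\[ \mc{Y} = 2 \int v N^5 \im (\Delta \ric) (\bar{Z}, Y) \text{.} \]
Let $Y_1 = \curl (NY)$.
By \eqref{eq.Ydot} and $\dv Y_1 = 0$,
\[ \frac{d}{dt} \int \tfrac12 N |Y_1|^2 \equiv -2 \re \int v N^4 \bar{Y}_1 \cdot \curl \curl (kZ) \equiv 2 \re \int v N^4 (\Delta k) (Z, \bar{Y}_1) \text{.} \]
Up to nonlinear terms, $v \bar{Y}_1 = -i \partial_t \bar{Y}$.
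By \eqref{eq.evol} and Lemma \ref{thm.negl}, the last expression is therefore
\[ \equiv -2 \int N^4 \im (\Delta k) (\bar{Z}, \partial_t Y) \equiv -\frac{d}{dt} \int 2 N^4 \im (\Delta k) (\bar{Z}, Y) + \mc{Y} \text{.} \]
Thus $\mc{Q}_3' \equiv 0$ for
\[ \mc{Q}_3 = \mc{Q}_{g,3} + \int \left( \tfrac12 N |Y_1|^2 + 2 N^4 \im (\Delta k) (\bar{Z}, Y) \right) \text{.} \]

{\it The E-S case.}
Integrating by parts in \eqref{eq.Q3}, we find
\[ \mc{Q}_{g,3}' \equiv 2 \int n (\Delta \ric) (\nabla p, \nabla \phi) \equiv 2 \int n \ric (\nabla \Delta p, \nabla \phi) \equiv -\int n \, \Delta p \, \nabla R \cdot \nabla \phi \equiv 0 \text{.} \]
Moreover, by \eqref{eq.es} and \eqref{eq.var}, with $\dv k$ replaced by $-p \nabla \phi$,
\[ \frac{d}{dt} \int \left( |\Delta p|^2 + |\nabla \Delta \phi|^2 \right) \equiv 2 \int n \left( \Delta p \, \Delta^2 \phi + \nabla \Delta \phi \cdot \nabla \Delta p \right) \equiv 0 \text{.} \]
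We let $\mc{Q}_3$ be the sum of $\mc{Q}_{g,3}$ and the integral on the left.

In both cases, the linear parts of the squared quantities in $\mc{Q}_3$ are multiples of $\Delta k$, $\mc{C} \ric$, and $\Delta Z$.
Integration by parts and the first claim of Lemma \ref{thm.negl} show that $\mc{Q}_3$ is comparable to $\mc{E}_3$, up to additive errors $\la \Lambda^{3/2}$.
Gr\"onwall's inequality and Theorem \ref{thm.lapse} complete the proof.
\end{proof}

\subsection{Completion of the Proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
Fix $\sigma$ so that $C\sigma \leq c_0/2$ in Proposition \ref{thm.e3}, and let $\mc{E} = \mc{E}_3 + \mc{E}_2^{2/\sigma}$.
By Propositions \ref{thm.e2} and \ref{thm.e3} and Theorem \ref{thm.lapse}, there is $C_1 \geq 1$ such that
\begin{equation}\label{eq.step} \mc{E}(t'') \leq C_1 \mc{E}(t') + C_1 \Lambda^{2 - c_0/2} \end{equation}
for every admissible interval.

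Suppose that $\mc{E}$ is unbounded.
For large $i$, let $s_i$ be the first time at which $\mc{E} = (2C_1)^i$; then $s_i \to t_1$.
Take $I = [s_{i-1}, s_i]$ and $\Lambda^2 = (2C_1)^i$.
For large $i$, inequality \eqref{eq.step} is false, so $I$ is not admissible.
The only requirement that can fail is the last one in \eqref{eq.adm}.
Hence
\[ \int_{s_{i-1}}^{s_i} (K + \mc{M}) \, dt > \frac{\delta}{\log \Lambda} \gtrsim \frac{1}{i} \text{.} \]
Summing over $i$ contradicts (H1) and (H3).

So $\mc{E}$ is bounded.
By Sobolev embedding, $k$ and $Z$ are bounded, and by \eqref{eq.constr} and \eqref{eq.harm}, so is $\nabla n$.
Thus \eqref{eq.shao} holds on $(\tau_0, t_1)$, and Theorem \ref{thm.shao} provides the extension.
\end{proof}

The corollaries rest on the following sufficient condition for (H2).

\begin{lemma}\label{thm.morrey}
Suppose that the metrics $\gamma(t)$ are uniformly equivalent, and that $\int_{B(x, r)} V \lesssim r^{1 + a}$ for some $a > 0$, uniformly in $t$, $x$, and small $r$.
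Then {\rm (H2)} holds.
\end{lemma}

\begin{proof}
For a large $\mu$ independent of $t$, the function $f = (\mu - \Delta)^{-1} V$ lies between $0$ and $1$.
Then
\[ (V - \Delta) e^{-f} = e^{-f} (\mu f - |\nabla f|^2) \leq \mu = (V - \Delta) (\mu n) \text{.} \]
So $n \geq (e\mu)^{-1}$ by the maximum principle.
Since also $n \leq 3/t^2$, the De Giorgi-Nash estimate with a Morrey source bounds $n$ in a H\"older space.
\end{proof}

\begin{proof}[Proof of Corollary \ref{thm.cor1}]
Hypothesis (H1) is clear.
If $\mf{F}$ or $\|T\phi\|_6$ is bounded, then $\|V\|_3$ is bounded.
This gives (H3) by H\"older's inequality, and (H2) by Lemma \ref{thm.morrey}.

If $\nabla \log n$ is bounded, the usual energy inequality for the matter field bounds $\int \rho$, and hence $\int V$.
Since $\int nV$ is the volume of $\Sigma$, we get $\max n \gtrsim 1$, and (H2) follows.
Integrating the lapse equation against a cutoff gives $\int_{B(x, r)} nV \lesssim r^2$, which yields (H3).
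\end{proof}

\begin{proof}[Proof of Corollary \ref{thm.cor2}]
Case (a) follows from H\"older's inequality and Lemma \ref{thm.morrey}.
In case (c), $\gamma$ is bounded in $C^\alpha$, and its volume form increases with $t$.
So in both (b) and (c), the metrics are uniformly equivalent and uniformly H\"older.

Let $G$ be the Green function of a ball of fixed small radius, with pole at its center $x$.
Schauder estimates, comparing $G$ with the fundamental solution for the metric frozen at $x$, give
\begin{equation}\label{eq.asym} |\nabla G| = 4\pi G^2 \left( 1 + O(G^{-a}) \right) \text{,} \qquad 0 < a < \alpha \text{,} \end{equation}
as $G \to \infty$.
As in \cite{AMO, MW}, we use Kato's inequality $|\nabla^2 G|^2 \geq \frac32 |\nabla |\nabla G||^2$ and complete a square:
\[ \frac{|\nabla^2 G|^2}{|\nabla G|} \geq \frac{6 \, \nabla G \cdot \nabla |\nabla G|}{G} - \frac{6 |\nabla G|^3}{G^2} \text{.} \]
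Inserting this in \eqref{eq.stern} and integrating by parts,
\[ \int \zeta(G) R |\nabla G| \leq \int_0^\infty \left[ 8\pi \zeta + \left( 2\zeta'' + \frac{6\zeta'}{s} \right) \int_{\{G = s\}} |\nabla G|^2 \right] ds \text{.} \]
The flux of $\nabla G$ through a level set is one.
So by \eqref{eq.asym}, the inner integral is $4\pi s^2 (1 + O(s^{-a}))$.
The leading terms sum to $(8\pi + 16\pi - 24\pi) \int \zeta = 0$.

Choose $\zeta$ adapted to $[s, 2s]$, with $s$ large.
Since $0 \leq V \leq R + t^2$, we find that $\int_{\{s \leq G \leq 2s\}} V \lesssim s^{-1-a}$.
Summing over dyadic $s$ gives the hypothesis of Lemma \ref{thm.morrey}, so (H2) holds.
In case (c), the lower bound for $n$ and $\partial_t \gamma = -2nk$ then give (H1).
In both cases Theorem \ref{thm.main} applies.
\end{proof}

\end{document}
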